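\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\def\bH{{\boldsymbol{H}}}
\def\Nt{{N_{\mathrm{t}}}}
\def\Nr{{N_{\mathrm{r}}}}
\def\Nmax{{N_{\mathsf{max}}}}
\def\SNR{{\mathsf{SNR}}}
\def\EDoF{{\mathsf{EDoF}}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Effective Degrees of Freedom of Fixed Arrays for Line-of-Sight MIMO over a Range of Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper bounds the spatial multiplexing that fixed antenna arrays can guarantee on a line-of-sight link whose length varies by a factor $R>1$. For large linear arrays with $\Nt$ and $\Nr$ antennas, whatever their spacings and apertures, there is a distance at which the effective degrees of freedom are at most $(1+1/R)\Nt\Nr/(\Nt+\Nr)$, to leading order. Two equally sized large linear arrays thus cannot remain orthogonal, even asymptotically, over any interval of distances. An explicit design attains $8/9$ of the smaller of this bound and $\min(\Nt,\Nr)$ for every $R$, and the gap closes as $R$ grows. The limit, $\Nt\Nr/(\Nt+\Nr)$, is the value for independent Rayleigh fading. It is also the exact limit for planar and volumetric arrays, once an arbitrarily small rotation about the link axis must be tolerated.
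\end{abstract}

\section{Introduction}

As carrier frequencies climb, arrays of modest size become able to resolve each other's antennas, and a multiple-input multiple-output (MIMO) link can multiplex signals under pure line-of-sight (LOS) propagation. Two uniform linear arrays (ULAs) with the Rayleigh spacing produce an orthogonal channel matrix \cite{Bohagen,Indoor}. That spacing, however, is tied to one value of the product of wavelength and distance, and at other values the matrix can lose much of its rank \cite{Torkildson}. The issue arises whenever terminals move, whenever one product is to be installed on links of different lengths, and whenever the band is wide.

One remedy is to retune the geometry, for instance by rotating an array \cite{DLL}. The other is to look for a fixed geometry that is good at all the distances of interest. Torkildson \emph{et al.} showed that optimized nonuniform arrays keep the spatial responses weakly correlated over a much larger set of distances than ULAs do \cite{Torkildson}. Later designs exploit spacings that are optimum at several distances \cite{Castaneda}, add receive antennas \cite{Giridhar}, or maximize the worst-case capacity numerically \cite{Palaiologos}. These works exhibit good arrays, but leave open how good a fixed array can be. To the best of our knowledge, it has not even been excluded that sufficiently large and irregular arrays could be nearly orthogonal throughout an interval of distances.

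We address this question in terms of the effective degrees of freedom (EDoF), the customary smooth count of the significant singular values of a channel \cite{Muharemovic,WangEDoF}. The EDoF also equal half the wideband slope under isotropic signaling \cite{Verdu}. They have been evaluated for specific geometries \cite{WangEDoF}, including sparse ULAs with grating lobes \cite{Sparse}, whereas here the geometry is arbitrary. The contributions, all asymptotic in the numbers of antennas, are as follows.
\begin{itemize}
\item An upper bound is proved on the worst-case EDoF of all linear arrays, for every ratio of distances and every ratio of antenna numbers.
\item A ULA facing a slightly chirped ULA is shown to attain at least $8/9$ of this bound, and all of it in the limit of a wide range of distances.
\item That limit is shown to be the same for arbitrary three-dimensional arrays, provided their alignment is not perfectly known.
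\end{itemize}
The max--min capacity at a general signal-to-noise ratio (SNR) is not determined here, although the bound does have consequences for the spectral efficiency and the condition number.

Section~\ref{sec:model} formulates the problem. The bound is stated in Section~\ref{sec:bound}, the design in Section~\ref{sec:design}, and the extension to arbitrary arrays in Section~\ref{sec:planar}. Section~\ref{sec:cons} draws the consequences and Section~\ref{sec:concl} concludes. The main proofs are in the appendices.

\section{Channel Model and Effective Degrees of Freedom}
\label{sec:model}

Consider $\Nt$ transmit and $\Nr$ receive antennas at a distance $D\in[D_{\sf min},D_{\sf max}]$, and let $R=D_{\sf max}/D_{\sf min}>1$. We adopt the standard Fresnel model \cite{Bohagen,DLL}. All channel entries then have the same magnitude. Apart from phase shifts attached to individual antennas, which leave the singular values unchanged, the phase of an entry is $2\pi/(\lambda D)$ times the inner product of the two antennas' coordinates transverse to the link, with $\lambda$ the wavelength.

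If either array is linear, only the projection of the other one onto that line matters. Absorbing constants into the coordinates, the normalized channel is
\begin{equation}
[\bH(t)]_{n,m}=e^{jtx_my_n},\qquad t=\frac{D_{\sf max}}{D}\in[1,R],
\label{eq:H}
\end{equation}
where $x_0,\ldots,x_{\Nt-1}$ and $y_0,\ldots,y_{\Nr-1}$ are real. We speak of \emph{linear arrays} in this case and place no restriction on the coordinates. Since $t\propto 1/(\lambda D)$, the same model describes a band whose edge frequencies have ratio $R$.

The EDoF are
\begin{equation}
\EDoF(t)=\frac{1}{\mu(t)},\qquad
\mu(t)=\frac{\tr\big((\bH\bH^*)^2\big)}{\big(\tr(\bH\bH^*)\big)^2}.
\end{equation}
Let $N=\min(\Nt,\Nr)$ and $\Nmax=\max(\Nt,\Nr)$. Then $\EDoF\le N$, with equality only if the $N$ singular values coincide. The largest share of $N$ that fixed linear arrays can guarantee is
\begin{equation}
\mathsf{E}_N(R)=\sup_{\{x_m\},\{y_n\}}\ \min_{1\le t\le R}\frac{\EDoF(t)}{N}.
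\label{eq:problem}
\end{equation}
Throughout, $N\to\infty$ with $N/\Nmax\to\gamma\in(0,1]$. We denote by $\underline{\mathsf{E}}(R)$ and $\overline{\mathsf{E}}(R)$ the limits inferior and superior of \eqref{eq:problem}.

\section{Upper Bound for Linear Arrays}
\label{sec:bound}

The bound rests on the fact that every pair of large linear arrays is constrained, at all distances at once, by a single number. Take any sequence of linear arrays for which $N\int_1^R\mu(t)\dd t$ stays bounded. As proved in Appendices~\ref{app:tools} and~\ref{app:linear}, there are a subsequence and a constant $p\ge0$ such that
\begin{align}
\liminf\, N\!\int\! w(t)\mu(t)\dd t&\ge\int\! w(t)\,\frac{p}{t}\dd t,
\label{eq:prof1}\\
\liminf\, N\!\int\! w(t)\mu(t)\dd t&\ge\int\! w(t)\Big(1+\gamma-\frac{p}{t}\Big)\dd t
\label{eq:prof2}
\end{align}
for every smooth probability density $w$ with compact support in $(1,R)$.

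The quantity $Nt/p$ acts as the number of modes supported by the apertures. Inequality \eqref{eq:prof1} expresses that these modes become scarce at long distances. Inequality \eqref{eq:prof2} expresses that, at short distances, the antennas undersample the modes and aliasing appears. Aliasing can be made harmless at isolated distances, as in \cite{Castaneda}, but not on average over an interval.

Suppose now that $N\mu(t)\le M$ on $[1,R]$ along some sequence of arrays. Concentrating $w$ near $t=1$ in \eqref{eq:prof1} gives $p\le M$. Concentrating it near $t=R$ in \eqref{eq:prof2} then gives $M\ge1+\gamma-M/R$. As $M\ge1$ too, we arrive at the main result: for every $R>1$ and $\gamma\in(0,1]$,
\begin{equation}
\boxed{\ \overline{\mathsf{E}}(R)\le B=\min\left\{1,\ \frac{1+1/R}{1+\gamma}\right\}.\ }
\label{eq:main}
\end{equation}
In particular, retaining all the degrees of freedom requires $1/\gamma\ge R$: the antenna ratio must be at least the distance ratio. With $\Nt=\Nr$, a share of at least $(1-1/R)/2$ is lost at some distance.

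\section{Chirped ULAs}
\label{sec:design}

Transposing $\bH$ does not alter the EDoF, so let $\Nt=N$ and $\Nr=\Nmax$. Let the receiver be a ULA, and let the transmit spacing grow slightly along the array, such that
\begin{equation}
[\bH]_{n,m}=\exp\Big(j2\pi\eta\,\frac{n\,x_m}{\Nmax}\Big),\qquad x_m=m+\frac{m^2}{N^{3/2}}.
\label{eq:chirp}
\end{equation}
Here $\eta$ is the normalized spacing product of \cite{DLL}, with $\eta=1$ at the Rayleigh spacing. It varies with the distance as $\eta=\eta_0t$, and $\eta_0$ is ours to choose. The chirp changes the spacing by only $O(N^{-1/2})$, yet this suffices to keep the transmit antennas from lining up with the grating lobes of the receiver.

Appendix~\ref{app:chirp} shows that, uniformly for $\eta$ in compact subsets of $(0,\infty)$,
\begin{equation}
N\mu\to\Phi(\eta)=\varphi(\eta)+\gamma\,\varphi(\gamma\eta)-\frac1\eta,
\label{eq:limit}
\end{equation}
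where, with $\{\eta\}$ the fractional part and $[z]^+=\max(z,0)$,
\begin{equation}
\varphi(\eta)=\frac1\eta\sum_{k\in\Z}\Big[1-\frac{|k|}{\eta}\Big]^+
=1+\frac{\{\eta\}(1-\{\eta\})}{\eta^2}.
\label{eq:phi}
\end{equation}
For $\eta\le1$, $\varphi(\eta)=1/\eta$. For $\eta\ge1$,
\begin{equation}
\varphi(\eta)\le\min\Big\{\frac98,\ 1+\frac{1}{4\eta^2}\Big\},
\label{eq:phibound}
\end{equation}
the value $9/8$ being reached at $\eta=4/3$. Thus $\Phi(\eta)=1/\eta$ for $\eta\le1$, in agreement with the $\eta N$ asymptotically equal singular values of ULA channels \cite{DLL}, and $\Phi(\eta)=\varphi(\eta)$ for $1\le\eta\le1/\gamma$.

\subsection{Arbitrary Range}

Take $\eta_0=8B/9$. For $\eta_0\le\eta\le1/\gamma$, the above gives $\Phi(\eta)\le9/(8B)$. For $1/\gamma\le\eta\le R\eta_0$,
\begin{equation}
\Phi(\eta)\le\frac98\Big(1+\gamma-\frac{1}{BR}\Big)\le\frac{9}{8B}.
\end{equation}
Hence, for all $R$ and $\gamma$,
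\begin{equation}
\tfrac89B\le\underline{\mathsf{E}}(R)\le\overline{\mathsf{E}}(R)\le B.
\end{equation}

\subsection{Wide Range}

Take $\eta_0=1/\gamma$. For every $\eta\ge\eta_0$, \eqref{eq:phibound} gives
\begin{equation}
\Phi(\eta)\le1+\gamma-\frac1\eta+\frac{1}{2\gamma\eta^2}\le1+\gamma.
\label{eq:wide}
\end{equation}
So $\underline{\mathsf{E}}(R)\ge1/(1+\gamma)$ for every $R$ and, by \eqref{eq:main},
\begin{equation}
\lim_{R\to\infty}\underline{\mathsf{E}}(R)=\lim_{R\to\infty}\overline{\mathsf{E}}(R)=\frac{1}{1+\gamma}.
\label{eq:exact}
\end{equation}
This amounts to $\Nt\Nr/(\Nt+\Nr)$ effective degrees of freedom, i.e., to the wideband slope of independent Rayleigh fading \cite{Verdu}.

\subsection{Equal Numbers of Antennas}

For $\gamma=1$, take $\eta_0=B=(1+1/R)/2$. The middle expression in \eqref{eq:wide} increases for $\eta\ge1$, and at $\eta=RB$ it equals $1/B+1/(2R^2B^2)$. Since $2B\ge1$,
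\begin{equation}
\underline{\mathsf{E}}(R)\ge\frac{B}{1+R^{-2}}.
\label{eq:sq1}
\end{equation}
Both $\underline{\mathsf{E}}$ and $\overline{\mathsf{E}}$ therefore equal $\frac12+\frac1{2R}+O(R^{-2})$.

For $R\le5/2$, take instead $\eta_0=4/(R(5-R))$, so that $R\eta_0\le8/5$. On $[1,8/5]$ the function $\Phi(\eta)=5/\eta-4/\eta^2$ increases, and $\Phi(R\eta_0)=\Phi(\eta_0)$. Hence
\begin{equation}
\underline{\mathsf{E}}(R)\ge\frac{4}{R(5-R)}.
\label{eq:sq2}
\end{equation}
Table~\ref{tab} lists some values.

\begin{table}
\caption{Guaranteed EDoF as a share of $N$, for $\Nt=\Nr=N\to\infty$.}
\label{tab}
\centering
\begin{tabular}{|c|ccccc|}
\hline
$R$ & 1.1 & 2 & 4 & 10 & $\to\infty$\\
\hline
Upper bound \eqref{eq:main} & 0.955 & 0.750 & 0.625 & 0.550 & 0.5\\
Achieved, \eqref{eq:sq1}--\eqref{eq:sq2} & 0.932 & 0.666 & 0.588 & 0.544 & 0.5\\
\hline
\end{tabular}
\end{table}

\section{Planar and Volumetric Arrays}
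\label{sec:planar}

For arbitrary arrays, we identify the transverse plane with $\C$ and conjugate the receive coordinates. If the arrays are also rotated relative to each other by an angle $\theta$ about the link axis, the Fresnel model becomes
\begin{equation}
[\bH(t)]_{n,m}=e^{j\,\mathrm{Re}(t\,x_my_n)},\qquad t=\frac{D_{\sf max}}{D}\,e^{j\theta},
\label{eq:H2}
\end{equation}
with $x_m,y_n\in\C$. Fix a tolerance $\theta_0\in(0,\pi/2)$, as small as desired. Define $\underline{\mathsf{E}}(R,\theta_0)$ and $\overline{\mathsf{E}}(R,\theta_0)$ as before, with the supremum in \eqref{eq:problem} over complex coordinates and the minimum over $1\le|t|\le R$, $|\theta|\le\theta_0$. It is proved in Appendix~\ref{app:planar} that
\begin{equation}
\lim_{R\to\infty}\underline{\mathsf{E}}(R,\theta_0)=\lim_{R\to\infty}\overline{\mathsf{E}}(R,\theta_0)=\frac{1}{1+\gamma}.
\label{eq:planar}
\end{equation}
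In the wide-range limit, then, no geometry improves on the linear arrays of \eqref{eq:chirp}.

\section{Conditioning and Spectral Efficiency}
\label{sec:cons}

Consider linear arrays, and let $\lambda_1,\ldots,\lambda_N$ be the squared singular values of $\bH$ scaled to have mean one. Their mean square is $N\mu$.

Let $\kappa^2=\lambda_{\sf max}/\lambda_{\sf min}$. Averaging $(\lambda_i-\lambda_{\sf min})(\lambda_{\sf max}-\lambda_i)\ge0$ gives $N\mu\le\lambda_{\sf max}+\lambda_{\sf min}-\lambda_{\sf max}\lambda_{\sf min}\le(\kappa+1/\kappa)^2/4$. By \eqref{eq:main}, the condition number must at some distance satisfy
\begin{equation}
\kappa\ge\sqrt{1/B}+\sqrt{1/B-1}-o(1).
\end{equation}
For $\gamma=1$ and a wide range, this approaches $1+\sqrt2$.

With $\Nt=\Nr$ and isotropic signaling, the spectral efficiency per antenna is the mean of $\log_2(1+\SNR\,\lambda_i)$, which equals $\log_2(1+\SNR)$ for an orthogonal channel. Suppose that $\lambda_{\sf max}\le\Lambda$ at all distances, with $\Lambda$ independent of $N$. By Taylor's theorem at $\lambda_i=1$ and by \eqref{eq:main}, the shortfall from the orthogonal channel is at some distance at least
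\begin{equation}
\frac{\log_2e}{2}\left(\frac{\SNR}{1+\Lambda\,\SNR}\right)^{\!2}\frac{R-1}{R+1}-o(1)
\label{eq:loss}
\end{equation}
bits/s/Hz per antenna.

\section{Conclusion}
\label{sec:concl}

No choice of antenna positions frees large linear arrays from the dependence of LOS MIMO on distance. Over a distance ratio $R$, two equally sized arrays retain at most a share $(1+1/R)/2$ of their degrees of freedom, and a slight chirp of one ULA comes close to that share. Doing better requires more antennas at one end, or reconfiguration. Over a wide range, the best fixed arrays of any shape match independent Rayleigh fading exactly.

Three questions remain. For finite $R$, the optimum is located only to within a factor of at most $9/8$. For planar arrays, finite $R$ and perfect alignment are not covered. And extending \eqref{eq:loss} to unbounded $\Lambda$ would require excluding that a vanishing fraction of the singular values accounts for the loss of EDoF.

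\appendices

\section{}
\label{app:tools}

This appendix treats \eqref{eq:H} and \eqref{eq:H2} together. In the first case $\K=\R$, $d=1$, and $\Omega=(1,R)$. In the second, $\K=\C$, $d=2$, and $\Omega=\{1<|t|<R,\ |\arg t|<\theta_0\}$. Fourier transforms are taken as $\hat g(s)=\int_\K g(t)e^{j\mathrm{Re}(ts)}\dd t$, and extended to tempered distributions.

Let $X,X'$ be uniform over the transmit coordinates and $Y,Y'$ over the receive coordinates, all independent. Put $U=X-X'$ and $V=Y-Y'$. The array factors
\begin{equation}
S_X(\xi)=\big|\E\, e^{j\mathrm{Re}(\xi X)}\big|^2,\qquad S_Y(\xi)=\big|\E\, e^{j\mathrm{Re}(\xi Y)}\big|^2
\end{equation}
are the Fourier transforms of the laws of $U$ and $V$. With $Z=e^{j\mathrm{Re}(tUV)}$, expanding the trace gives
\begin{equation}
\mu(t)=\E[Z]=\E[S_Y(tU)]=\E[S_X(tV)].
\label{eq:mu}
\end{equation}
Define $F(\rho)=\Pb[|U|\le\rho]$ and $G(\rho)=\Pb[|V|\le\rho]$.

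\begin{lemma}
\label{lem:count}
There is an absolute constant $c$ such that, for $\rho,\sigma>0$ and $r\ge1$,
\begin{align}
F(r\rho)&\le c\,r^dF(\rho),\qquad G(r\rho)\le c\,r^dG(\rho),\label{eq:doubling}\\
F(\rho)G(\sigma)&\le c\,\mu(t)\qquad\text{if } |t|\rho\sigma\le1.\label{eq:product}
\end{align}
\end{lemma}
\begin{IEEEproof}
Partition $\K$ by a grid of intervals or squares of diameter $\rho$. Let $\mathcal{A}$ be the event that $X$ and $X'$ share a cell, so $\Pb[\mathcal{A}]\le F(\rho)$. If $|U|\le r\rho$, the cells of $X$ and $X'$ differ by one of at most $c_0r^d$ grid translations, with $c_0$ absolute. By the Cauchy--Schwarz inequality, each translation has probability at most $\Pb[\mathcal{A}]$. Thus $F(r\rho)\le c_0r^d\,\Pb[\mathcal{A}]$, which gives \eqref{eq:doubling}.

Define $\mathcal{B}$ likewise for $Y,Y'$, with cells of diameter $\sigma$. Since $S_Y\ge0$, \eqref{eq:mu} gives $\mu\ge\E[\one_{\mathcal{A}}Z]$. Conditionally on $Y,Y'$, the mean of $\one_{\mathcal{A}}Z$ is a sum of squared magnitudes, one per cell, and so is nonnegative. Therefore
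\begin{equation*}
\mu\ge\E[\one_{\mathcal{A}}\one_{\mathcal{B}}Z]\ge\cos(1)\,\Pb[\mathcal{A}]\,\Pb[\mathcal{B}]\ge\frac{\cos 1}{c_0^2}F(\rho)G(\sigma),
\end{equation*}
because $|tUV|\le1$ on $\mathcal{A}\cap\mathcal{B}$.
\end{IEEEproof}

Fix a smooth even function $\chi:\K\to[0,1]$ that equals $1$ for $|u|\le1$ and $0$ for $|u|\ge2$. For $L\ge1$, write $\chi_U=\chi(U/L)$ and $\chi_V=\chi(V/L)$, and let
\begin{equation}
P_L(t)=\E[\chi_U\chi_VZ].
\end{equation}
This is real because $U$ is symmetric, and \eqref{eq:doubling} gives
\begin{equation}
|P_L(t)|\le c^2(2L)^{2d}F(1)G(1).
\label{eq:Pbound}
\end{equation}

\begin{lemma}
\label{lem:split}
Let $w$ be a smooth probability density with compact support in $\Omega$. There is a constant $c_w$, depending only on $w$, such that
\begin{align}
\int w\mu&\ge\int wP_L-\frac{c_w}{L^2}F(1)G(1),\label{eq:split1}\\
\int w\mu&\ge\frac1\Nt+\frac1\Nr-\int wP_L-\frac{c_w}{L^2}F(1)G(1).\label{eq:split2}
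\end{align}
\end{lemma}
\begin{IEEEproof}
With $Q(t)=\E[(1-\chi_U)(1-\chi_V)Z]$,
\begin{equation}
\mu=\E[\chi_US_Y(tU)]+\E[\chi_VS_X(tV)]-P_L+Q.
\end{equation}
The first term is at most $\mu$, and at least $\Pb[U=0]\ge1/\Nt$. Likewise, the second lies between $1/\Nr$ and $\mu$. Hence $\mu\ge P_L-Q$ and $\mu\ge1/\Nt+1/\Nr-P_L+Q$.

It remains to bound $\int wQ=\E[(1-\chi_U)(1-\chi_V)\hat w(UV)]$. Smoothness gives $|\hat w(UV)|=O(|U|^{-d-1}|V|^{-d-1})$. By \eqref{eq:doubling},
\begin{equation*}
\E\left[\frac{\one\{|U|>L\}}{|U|^{d+1}}\right]\le\sum_{k\ge0}\frac{F(2^{k+1}L)}{(2^kL)^{d+1}}\le\frac{2^{d+1}c}{L}F(1),
\end{equation*}
and similarly for $V$. The independence of $U$ and $V$ completes the proof.
\end{IEEEproof}

The channel is unchanged by the \emph{rescaling} $x_m\to x_m/\rho$, $y_n\to\rho y_n$. The next lemma picks a scale $\rho$ at which the antenna pairs contribute almost nothing to $\mu$, and passes to a limit there. Pigeonholing over scales and taking such limits are familiar devices in analysis, see \cite{Bourgain,Preiss}.

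\begin{lemma}
\label{lem:scale}
Consider a sequence of arrays with $N\to\infty$ and $N\int_\Omega\mu\le M$. After rescaling each member and passing to a subsequence, $NF(1)G(1)\to q<\infty$ and the measures
\begin{equation}
a_N=\frac{\mathrm{Law}(U)}{F(1)},\qquad b_N=\frac{\mathrm{Law}(V)}{G(1)}
\end{equation}
converge vaguely to measures $a$ and $b$. If $q>0$, then:
\begin{enumerate}
\item[(i)] $a$ and $b$ are even, have $0$ in their supports, and give mass $O(r^d)$ to the ball of radius $r\ge1$ about $0$. Their Fourier transforms $\hat a,\hat b$ are positive measures.
\item[(ii)] $\hat b$ vanishes on $u\Omega$ for each nonzero $u\in\supp a$, and $\hat a$ vanishes on $v\Omega$ for each nonzero $v\in\supp b$.
\item[(iii)] $\supp b\ne\{0\}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $i\in\Z$, let
\begin{multline*}
e_i=\int_\Omega\E\big[\one\{2^i<|U|\le2^{i+1}\}S_Y(tU)\\
+\one\{2^{-i}<|V|\le2^{1-i}\}S_X(tV)\big]\dd t.
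\end{multline*}
These are nonnegative, and $\sum_ie_i\le2M/N$ by \eqref{eq:mu}. The numbers $\bar e_k=\sum_i2^{-|i-k|}e_i$ thus add up to at most $6M/N$. Let also
\begin{equation}
\Delta_k=\ln\frac{F(2^{k+1})}{F(2^k)}\in\big[0,\ln(2^dc)\big].
\end{equation}
The $\Delta_k$ add up to $\ell_N=-\ln\Pb[U=0]$, which tends to infinity because $\Pb[U=0]\le\mu(t)$ for all $t$. Comparing the two sums, for large $N$ there is a $k$ with $\Delta_k>0$ and $\bar e_k\le6M\Delta_k/(N\ell_N)$. Rescaling with $\rho=2^k$ moves this index to $0$. Then, for each fixed $i$,
\begin{equation}
Ne_i/\Delta_0\to0,\qquad\text{and hence}\qquad Ne_i\to0.
\label{eq:quiet}
\end{equation}

By Lemma~\ref{lem:count}, $F(1)G(1)\le c^2R^d\mu(t)$ on $\Omega$, so $NF(1)G(1)$ is bounded. Moreover, $a_N$ and $b_N$ give the closed ball of radius $r$ about $0$ a mass at most $cr^d$ if $r\ge1$, and at least $r^d/c$ if $r\le1$. A subsequence therefore converges as claimed, and the integrals of Schwartz functions converge too. Since $\hat a_N,\hat b_N\ge0$, (i) follows.

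Assume $q>0$. For $w$ as in Lemma~\ref{lem:split} and $u\neq0$, let
\begin{equation*}
h_N(u)=\frac{1}{G(1)}\int w(t)S_Y(tu)\dd t=\int\hat w(uv)\,b_N(\mathrm{d}v).
\end{equation*}
On compact subsets of $\K\setminus\{0\}$, these nonnegative functions have uniformly bounded gradients, by the growth bound on $b_N$. They thus converge uniformly there to the continuous function
\begin{equation}
h(u)=\int\hat w(uv)\,b(\mathrm{d}v)=\frac{1}{|u|^{d}}\int w(\xi/u)\,\hat b(\mathrm{d}\xi).
\label{eq:h}
\end{equation}
Let $g\ge0$ be continuous with compact support in $\K\setminus\{0\}$. Then $\int gh_N\dd a_N$ is at most a constant times a fixed finite sum of terms $e_i/(F(1)G(1))$. This tends to $0$ by \eqref{eq:quiet}, since $q>0$. So $\int gh\dd a=0$ for all such $g$, and $h=0$ on $\supp a\setminus\{0\}$. As $w$ is arbitrary, \eqref{eq:h} gives the first half of (ii). The second half follows by exchanging the arrays.

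Finally, suppose that $\supp b=\{0\}$. Then $h$ is a positive constant, and for large $N$ the functions $h_N$ are bounded away from zero on $1\le|u|\le2$. For some $c_1>0$, therefore,
\begin{equation*}
e_0\ge c_1G(1)\big(F(2)-F(1)\big)\ge c_1F(1)G(1)\Delta_0.
\end{equation*}
With $q>0$, this contradicts \eqref{eq:quiet}, proving (iii).
\end{IEEEproof}

\section{}
\label{app:linear}

Here $\K=\R$. We use Beurling's gap theorem, see \cite[Ch.~VII]{Koosis} or \cite[Thm.~6]{Poltoratski}: if a finite complex measure on $\R$ vanishes on disjoint intervals $I_k$ with
\begin{equation}
\sum_k\frac{|I_k|^2}{1+\mathrm{dist}(0,I_k)^2}=\infty,
\label{eq:long}
\end{equation}
and its Fourier transform vanishes on a nonempty open interval, then the measure is zero.

\begin{lemma}
\label{lem:rigid}
Positive measures $a,b$ on $\R$ that satisfy (i)--(iii) of Lemma~\ref{lem:scale} are positive multiples of Lebesgue measure.
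\end{lemma}
\begin{IEEEproof}
By (ii) and (iii), $\hat a$ vanishes on an open interval. Take a Schwartz function $\psi$ with $\psi(0)\ne0$ and with $\hat\psi$ supported close enough to $0$. Then $\psi a$ is a nonzero finite measure whose Fourier transform still vanishes on an interval.

If $(\xi/R,\xi)$ missed $\supp a$ for arbitrarily large $\xi$, we could select infinitely many disjoint such intervals. The terms in \eqref{eq:long} would tend to $(R-1)^2$, contradicting Beurling's theorem. Hence every large $\xi$ lies in $(u,Ru)$ for some $u\in\supp a$. By (ii) and evenness, $\hat b$ has compact support.

It follows that $b$ has a real-analytic density, not identically zero, so $\supp b=\R$. By (ii), the positive measure $\hat a$ is then supported at $0$, and $a$ is a positive multiple of Lebesgue measure. Now $\supp a=\R$, and (ii) gives the same conclusion for $b$.
\end{IEEEproof}

To prove \eqref{eq:prof1} and \eqref{eq:prof2}, apply Lemma~\ref{lem:scale}. If $q=0$, then $NP_L\to0$ uniformly by \eqref{eq:Pbound}, and Lemma~\ref{lem:split} gives both inequalities with $p=0$.

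If $q>0$, let $a_0$ and $b_0$ be the constant densities provided by Lemma~\ref{lem:rigid}. For fixed $L$, the functions $NP_L$ are uniformly bounded and
\begin{align}
NP_L(t)&\to q\,a_0b_0\iint\chi(u/L)\chi(v/L)e^{jtuv}\dd u\dd v\nonumber\\
&=\frac{q\,a_0b_0}{t}\int\chi\Big(\frac{s}{tL^2}\Big)\hat\chi(s)\dd s.
\end{align}
As $L\to\infty$, the last integral tends to $\int\hat\chi=2\pi$, uniformly in $t\in[1,R]$. Multiply \eqref{eq:split1} and \eqref{eq:split2} by $N$, let $N\to\infty$, and then let $L\to\infty$. The error term $c_wq/L^2$ vanishes and $N/\Nt+N/\Nr\to1+\gamma$. This gives \eqref{eq:prof1} and \eqref{eq:prof2} with $p=2\pi q\,a_0b_0$, which does not depend on $w$.

\section{}
\label{app:chirp}

Since $\Phi$ is continuous, it suffices to prove \eqref{eq:limit} along sequences $\eta_N\to\eta>0$. Let $\sinc z=\sin(\pi z)/(\pi z)$. The receive array factor is a Fej\'er kernel, and
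\begin{equation*}
\left(\frac{\sin\pi\Nr s}{\Nr\sin\pi s}\right)^{\!2}=\sum_{k\in\Z}\sinc^2\big(\Nr(s-k)\big).
\end{equation*}
With $U$ the difference of two independently and uniformly drawn $x_m$, \eqref{eq:mu} becomes
\begin{equation}
N\mu=\sum_{k\in\Z}N\,\E\big[\sinc^2(\eta_NU-k\Nr)\big].
\label{eq:lobes}
\end{equation}
As $|U|\le2N\le2\Nr$, the terms with $|k|\ge4\eta_N$ add up to $O(1/N)$. The limit can thus be taken term by term.

For $k=0$, note that $|x_{m+i}-x_m|\ge|i|$, and that $x_{m+i}-x_m\to i$ uniformly in $m$ for fixed $i$. By dominated convergence, the term tends to $\sum_{i\in\Z}\sinc^2(\eta i)$. This equals $\varphi(\eta)$ by Poisson summation.

The other terms rely on the following equidistribution property.

\begin{lemma}
\label{lem:equi}
If $z/N\to\zeta>0$ and $g$ is continuous with compact support, then $N\,\E[g(U-z)]\to[1-\zeta]^+\int g$.
\end{lemma}
\begin{IEEEproof}
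Let $x(s)=s+s^2/N^{3/2}$ for $s\ge0$, and define $\nu(s)$ on $[0,N]$ by $x(\nu(s))=x(s)+z$. For arguments that are $O(N)$ we have $x'=1+O(N^{-1/2})$. Therefore $\nu(s)=s+z+O(\sqrt N)$ and, uniformly in $s$,
\begin{equation}
\nu'(s)-1=-\frac{2(\nu(s)-s)}{N^{3/2}x'(\nu(s))}=-\frac{2\zeta}{\sqrt N}\,(1+o(1)).
\label{eq:drift}
\end{equation}
Now write
\begin{equation*}
N\,\E[g(U-z)]=\frac1N\sum_{i=0}^{N-1}\sum_{m=0}^{N-1}g\big(x(m)-x(\nu(i))\big),
\end{equation*}
and let $\tilde g(\nu)=\sum_{m\in\Z}g(m-\nu)$, a continuous function with period $1$ and mean $\int g$. The inner sum is bounded. For a constant $C$ depending on $g$, it is zero if $\nu(i)>N+C$, and it is $\tilde g(\nu(i))+o(1)$ uniformly if $\nu(i)<N-C$. The latter indices form an initial segment of length $[1-\zeta]^+N+o(N)$, and only $O(1)$ indices are of neither kind.

By \eqref{eq:drift}, the numbers $\nu(i)-i$ move in asymptotically equal steps and traverse one period in $\lfloor\sqrt N/(2\zeta)\rfloor$ steps, up to $o(1)$. Over each run of that many consecutive indices, the average of $\tilde g(\nu(i))=\tilde g(\nu(i)-i)$ is thus a Riemann sum equal to $\int g+o(1)$. Splitting the initial segment into such runs leaves $O(\sqrt N)$ indices over, and the lemma follows.
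\end{IEEEproof}

The $x_m$ are at least $1$ apart, so $N\,\Pb[U\in J]\le2$ for every interval $J$ of unit length. Truncation then extends Lemma~\ref{lem:equi} to the functions $\sinc^2(\eta_Nu)$, which converge locally uniformly and are uniformly $O(u^{-2})$. Taking $z=|k|\Nr/\eta_N$ and using the symmetry of $U$, the $k$th term of \eqref{eq:lobes} tends, for $k\ne0$, to
\begin{equation}
\frac1\eta\Big[1-\frac{|k|}{\gamma\eta}\Big]^+.
\end{equation}
By \eqref{eq:phi}, these limits add up to $\gamma\varphi(\gamma\eta)-1/\eta$. This proves \eqref{eq:limit}.

\section{}
\label{app:planar}

Here $\K=\C$, and Lemma~\ref{lem:rigid} is replaced by a weaker statement.

\begin{lemma}
\label{lem:mass}
If positive measures $a,b$ satisfy (i)--(iii) of Lemma~\ref{lem:scale}, then $a$ has infinite total mass.
\end{lemma}
\begin{IEEEproof}
Suppose $a$ is finite. Then $\hat a$ is a continuous function, positive near $0$. By (ii), $0$ is an isolated point of $\supp b$, so $b(\{0\})>0$.

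By (ii) and (iii), $\hat a$ vanishes on an open set. It is therefore not real-analytic, and $\supp a$ is unbounded. By (ii) again, for every $r$ the measure $\hat b$ vanishes on some disc of radius $r$, with center $\xi_r$ say. Let $\psi$ be a smooth probability density with compact support in the unit disc. Testing $\hat b$ against $r^{-2}\psi((\xi-\xi_r)/r)$ gives
\begin{equation*}
0=\int e^{j\mathrm{Re}(\xi_rv)}\hat\psi(rv)\,b(\mathrm{d}v).
\end{equation*}
As $r\to\infty$, the right-hand side tends to $b(\{0\})$ by dominated convergence, a contradiction.
\end{IEEEproof}

For the lower bound in \eqref{eq:planar}, use real coordinates. The channel then depends only on $\mathrm{Re}\,t\in[\cos\theta_0,R]$, so $\underline{\mathsf{E}}(R,\theta_0)\ge\underline{\mathsf{E}}(R/\cos\theta_0)\ge1/(1+\gamma)$.

Suppose the upper bound fails. Then there are $\epsilon>0$ and a sequence of arrays with $N\to\infty$ and $R_N\to\infty$ such that
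\begin{equation}
N\mu(t)\le1+\gamma-\epsilon\quad\text{for }1\le|t|\le R_N,\ |\arg t|\le\theta_0.
\label{eq:contra}
\end{equation}
Apply Lemma~\ref{lem:scale} with $\Omega$ the sector of outer radius $2$, and fix $w$ as in Lemma~\ref{lem:split}. For $T\ge1$, multiplying the receive coordinates by $T$ turns $\mu(t)$ into $\mu(Tt)$ and $G(1)$ into $G(1/T)$. Hence \eqref{eq:Pbound} and \eqref{eq:split2}, with $L=1$, give
\begin{equation}
N\!\int\! w(t)\mu(Tt)\dd t\ge\frac N\Nt+\frac N\Nr-CNF(1)G(1/T),
\label{eq:final}
\end{equation}
with $C$ independent of $N$ and $T$.

If $q=0$, the last term tends to $0$ already for $T=1$. If $q>0$, then \eqref{eq:product} and \eqref{eq:contra} at $t=1$ give $NF(T)G(1/T)\le2c$, whence
\begin{equation*}
\limsup NF(1)G(1/T)\le\limsup\frac{2cF(1)}{F(T)}\le\frac{2c}{a(\{|u|<T\})}.
\end{equation*}
By Lemma~\ref{lem:mass}, this is below $\epsilon/(2C)$ for some fixed $T$. In either case, the left-hand side of \eqref{eq:final} eventually exceeds $1+\gamma-\epsilon$. Once $R_N\ge2T$, this contradicts \eqref{eq:contra}.

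\end{document}
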